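\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{parskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Koml\'os--Major--Tusn\'ady Rates are Equivalent to Poincar\'e--Sobolev Inequalities for Piecewise Deterministic Samplers and Reversible Markov Processes}
\author{Claude}
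\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For independent summands, a moment condition decides the rate in the strong invariance principle. We find the corresponding condition for the Zig-Zag sampler, the Bouncy Particle sampler and randomised Hamiltonian Monte Carlo, with velocity refreshment, in every dimension. Under a mild curvature bound, all test functions below a given envelope admit a Brownian approximation with error $o(T^{1/p})$ if and only if the target satisfies a weighted Poincar\'e--Sobolev inequality of exponent $2-2/p$. All bounded test functions admit the error $O(\log T)$ if and only if the target satisfies a Poincar\'e inequality. No rate of ergodicity is assumed. The same characterisation holds for every reversible Markov process that is ergodic in total variation, and the sufficiency part needs no reversibility. We compute the exact exponent for Student targets and give an application to the batch means estimator.
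\end{abstract}

\section{Introduction}

Let $Z=(Z_t)_{t\geq0}$ be a stationary Markov process with invariant law $\mu$. For a $\mu$-integrable function $f$ with values in $\RR^m$, put
\[
S_T(f)=\int_0^T\big(f(Z_t)-\mu(f)\big)\,dt .
\]
We say that $f$ satisfies a \emph{strong invariance principle with error} $o(\psi_T)$ if an extension of the probability space carries a standard Brownian motion $W$ such that
\[
|S_T(f)-\Sigma_f^{1/2}W_T|=o(\psi_T)\quad\text{a.s.}
\]
for some constant matrix $\Sigma_f\geq0$. The error $O(\psi_T)$ is defined in the same way.

For sums of independent, identically distributed variables, Koml\'os, Major and Tusn\'ady \cite{KMT} and Major \cite{Major} obtained the error $o(n^{1/p})$ from a moment of order $p>2$. An exponential moment gives $O(\log n)$. By the Borel--Cantelli lemma these moment conditions are also necessary, so the rate can be read off from the law of one summand.

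For Markov processes, the literature offers sufficient conditions. Cs\'aki and Cs\"org\H{o} \cite{CC} and Merlev\`ede and Rio \cite{MR} treat chains with independent regeneration cycles, and \cite{MR} reaches $O(\log n)$. Bashtova and Shashkin \cite{BS1,BS2} prove the optimal rates for vector-valued processes with such cycles. Optimal rates are also known for functions of independent innovations \cite{BLW,Sharp}. In continuous time, however, the splitting of L\"ocherbach and Loukianova \cite{LL} gives cycles that are only one-dependent. Using it, Pengel and Bierkens \cite{PB} obtained the error $\max\{T^{1/4}\log T,\,T^{1/p}\log^2T\}$ for polynomially ergodic processes and asked whether $T^{1/4}$ can be passed. Multivariate results followed in \cite{BV,LQ,PYZ}. Those of \cite{PYZ} are optimal up to a logarithm under a one-step minorisation, and weaker without it.

The motivation in \cite{PB} is the output analysis of samplers built from Piecewise Deterministic Markov Processes. For these, \cite{PB} gives the error $T^{1/p}$ for the Zig-Zag process with a one-dimensional or product target, assuming a rate of ergodicity. The user of a sampler knows the target $\pi$, but rarely the rate of ergodicity. The underlying question is therefore: \emph{for which targets does the strong invariance principle hold, and with which error?}

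We answer this question for the three standard samplers with velocity refreshment. Let $p>2$ and let $F\geq1$ belong to $L^p(\pi)$. Theorem \ref{thm:main} states that, under a curvature bound, every $f$ with $|f|\leq F$ satisfies a strong invariance principle with error $o(T^{1/p})$ if and only if
\begin{equation}\label{PS}
\int F\,|g-\pi(g)|^{2-2/p}\,d\pi\leq c\Big(\int|\nabla g|^2\,d\pi\Big)^{1-1/p},\qquad g\in C_c^\infty(\RR^d),
\end{equation}
for some $c<\infty$. The error $O(\log T)$ holds for all bounded $f$ if and only if
\begin{equation}\label{PI}
\Var_\pi(g)\leq c\int|\nabla g|^2\,d\pi,\qquad g\in C_c^\infty(\RR^d).
\end{equation}
Neither condition involves the sampler or its refreshment rate. Theorem \ref{thm:rev} gives the same characterisation for reversible processes, in terms of their Dirichlet form. Theorem \ref{thm:suff} gives the sufficiency for general processes. To the best of our knowledge, no rate in the strong invariance principle has previously been shown to be equivalent to a functional inequality.

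The proof has three parts, each with antecedents.
\begin{enumerate}
\item We pass from dependent to independent cycles at a logarithmic cost, by hiding three states at every splitting time. Conditioning in order to create independent summands is a device of Berkes, Liu and Wu \cite{BLW}. We use the theorems of Zaitsev \cite{Z} and of \cite{BS1,BS2} as they stand.
\item We show that \eqref{PS} governs the $p$-th moment of a cycle. Relations between hitting times and Poincar\'e or Nash inequalities appear in \cite{CGZ,Kulik,LLL}. Our test function and Hardy inequality are probabilistic versions of those used by Brasco and Ruffini \cite{BR} for the torsion function of a domain.
\item We compare the sampler with the Langevin diffusion. The test function $v\cdot\nabla u$ and the use of Bochner's identity come from hypocoercivity \cite{DMS,ADNR,LW,EGHLM}; see \cite{ADW,GRW} for heavy-tailed targets.
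\end{enumerate}

Section 2 introduces the samplers and Section 3 the splitting construction. Section 4 states the main results. Section 5 treats examples and the batch means estimator, and Section 6 treats diffusions. The proofs of the main results are collected in Section 7.

\section{Motivating Example: Piecewise Deterministic Monte Carlo with a general target}

Let $\pi(dx)\propto e^{-U(x)}dx$ be a probability measure on $\RR^d$, where $U$ is twice continuously differentiable and bounded below. A sampler is a process $Z_t=(X_t,V_t)$ of positions and velocities. Its velocity law $\upsilon$ is uniform on $\{-1,1\}^d$ for the Zig-Zag sampler \cite{BFR}. It is standard Gaussian for the Bouncy Particle sampler \cite{BVD} and for randomised Hamiltonian Monte Carlo \cite{BRS}. Between refreshments the three samplers have the respective generators
\begin{align*}
L_0\phi&=v\cdot\nabla_x\phi+\sum_{i=1}^d(v_i\partial_iU)^+\big(\phi(x,v^{(i)})-\phi(x,v)\big),\\
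L_0\phi&=v\cdot\nabla_x\phi+(v\cdot\nabla U)^+\big(\phi(x,v^*)-\phi(x,v)\big),\\
L_0\phi&=v\cdot\nabla_x\phi-\nabla U\cdot\nabla_v\phi .
\end{align*}
Here $v^{(i)}$ is $v$ with its $i$-th sign flipped, and $v^*=v-2(v\cdot n)n$ with $n=\nabla U/|\nabla U|$. At the points $T_1<T_2<\cdots$ of an independent Poisson process of rate $\gamma>0$, the velocity is replaced by a fresh draw from $\upsilon$. The speed is bounded between refreshments, so there is no explosion.

The initial law is $\mu=\pi\otimes\upsilon$. We put $T_0=0$, and call $Y_n=X_{T_n}$ the \emph{refreshment chain}. Its kernel is denoted by $K$, and the semigroup of $Z$ by $(P_t)$.

\begin{lemma}\label{lem:basic}
For each of the three samplers, $\mu$ is invariant and $K$ is reversible with respect to $\pi$. For every ball $B\subset\RR^d$ there are $j\geq1$ and $t_0,\varepsilon>0$ such that, with $C=B\times\{|v|\leq\sqrt d\}$,
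\[
K^j(x,\cdot)\geq\varepsilon\,\pi(\cdot\cap B)\quad(x\in B),\qquad P_{t_0}(z,\cdot)\geq\varepsilon\,\mu(\cdot\cap C)\quad(z\in C).
\]
\end{lemma}

For the sufficiency of \eqref{PS} and \eqref{PI} we need a bound on the curvature of the potential.

\begin{assumption}\label{a:U}
For some $\kappa<\infty$, one of the following holds:
\begin{itemize}
\item[(i)] $|\nabla^2U|\leq\kappa(1+|\nabla U|)$;
\item[(ii)] $\nabla^2U\geq-\kappa I$, and the sampler is the Bouncy Particle sampler or randomised Hamiltonian Monte Carlo.
\end{itemize}
\end{assumption}

Condition (i) is that of Villani \cite{Vhyp} and covers every potential with bounded Hessian. Both conditions allow multimodal targets and arbitrarily heavy tails.

\section{Splitting in continuous time with hidden states}

In this section $Z$ is any Markov process with c\`adl\`ag paths in a Polish space, started from an invariant probability measure $\mu$.

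\begin{assumption}\label{a:min}
There are $t_0,\varepsilon>0$ and a set $C_0$ with $\mu(C_0)>0$ such that $P_{t_0}(z,\cdot)\geq\varepsilon\mu(\cdot\cap C_0)$ for all $z\in C_0$.
\end{assumption}

This holds whenever $P_t(z,\cdot)\to\mu$ in total variation for all $z$, by \cite[Theorem 5.2.1]{MT} applied to a skeleton chain. Fix an envelope $F\geq1$ in $L^1(\mu)$. The minorisation can be realised by paths along which the integral of $F$ is bounded.

\begin{lemma}\label{lem:bdd}
Under Assumption \ref{a:min} there are $t_1,M,\theta_0>0$ and a set $C$ with $\mu(C)>0$ such that, for $\nu=\mu(\cdot\,|\,C)$,
\[
\PP_z\Big(Z_{t_1}\in\cdot\,,\ \int_0^{t_1}F(Z_t)\,dt\leq M\Big)\geq\theta_0\,\nu,\qquad z\in C .
\]
\end{lemma}

Let $\mathbf B(z,z')$ be the law under $\PP_z$ of $(Z_t)_{t\leq t_1}$, conditioned on $Z_{t_1}=z'$ and $\int_0^{t_1}F(Z_t)dt\leq M$. A \emph{link} from $y_0\in C$ is a path of duration $4t_1$ built as follows. Draw $y_1,\dots,y_4$ independently from $\nu$, and join $y_{i-1}$ to $y_i$ by independent paths with laws $\mathbf B(y_{i-1},y_i)$. By Lemma \ref{lem:bdd}, the law of $(Z_t)_{t\leq4t_1}$ under $\PP_{y_0}$ dominates $\theta_0^4$ times the law of a link.

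We now generate $Z$ in \emph{steps}. Their durations $\sigma_0,\sigma_1,\dots$ are independent, with law $\frac12\delta_{4t_1}+\frac12\mathrm{Exp}(1)$.
\begin{enumerate}
\item[I.] A step that starts in $C$ and has duration $4t_1$ is a link with probability $\theta_0^4$. Otherwise it is drawn from the residual law.
\item[II.] Every other step is drawn from the law of $Z$.
\end{enumerate}
The concatenated path has the law of $Z$ and is independent of the durations.

Write $\theta=\theta_0^4/2$ and $G=\int_0^\infty e^{-t}P_t\,dt$. The steps that are not links have the sub-Markov kernel $R=\frac12P_{4t_1}+\frac12G-\theta\one_C\otimes\nu$. It satisfies
\begin{equation}\label{R}
R\geq\tfrac12G,\qquad R1=1-\theta\one_C,\qquad \mu R=(1-\theta\one_C)\mu,\qquad \sum_{n\geq0}\nu R^n\leq\frac{\mu}{\theta\mu(C)} .
\end{equation}
The last bound follows by iterating $\mu=\theta\mu(C)\nu+\mu R$. The exponential steps will bring in the functional inequality. The deterministic steps ensure that the duration of a link carries no information.

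Suppose that a link occurs almost surely. Since $\nu\ll\mu$, there are then infinitely many. Removing them leaves \emph{pieces} $\omega_0,\omega_1,\dots$ of the path, possibly of duration zero. Let $z_k^-$ and $z_k^+$ be the initial and final states of $\omega_k$. The end point of a link has law $\nu$ whatever its starting point, which has two consequences. First, the pieces $\omega_k$, $k\geq1$, are independent and identically distributed, with $z_k^-\sim\nu$. Second, given all the pieces, the links are independent, and link $k$ is a link from $z_{k-1}^+$ conditioned on $y_4=z_k^-$. By \eqref{R}, the law of $z_k^+$ is absolutely continuous with respect to $\nu$ for $k\geq1$.

\begin{proposition}\label{prop:kmt}
Suppose that a link occurs almost surely, and let $A$ be the integral of $F$ over $\omega_1$. Let $f$ be $\RR^m$-valued with $|f|\leq F$. If $\EE A^p<\infty$ for some $p>2$, then $f$ satisfies a strong invariance principle with error $o(T^{1/p})$. If $\EE e^{cA}<\infty$ for some $c>0$, the error is $O(\log T)$.
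\end{proposition}

\section{Main Theorems}

From now on $2<p<\infty$ and
\[
q=2-2/p\in(1,2),\qquad\text{so that}\qquad 1/p+q/2=1 .
\]
Test functions take values in $\RR^m$, with $m$ arbitrary. Proofs that are not given here are in Section 7.

\begin{theorem}\label{thm:main}
Let $Z$ be one of the three samplers, with any refreshment rate $\gamma>0$, and let Assumption \ref{a:U} hold. For $F\in L^p(\pi)$ with $F\geq1$, the following are equivalent.
\begin{itemize}
\item[(i)] Every $f$ with $|f(x,v)|\leq F(x)$ satisfies a strong invariance principle with error $o(T^{1/p})$.
\item[(ii)] For some ball $B$, each of the two functions $\one_B(x)$ and $F(x)$ satisfies a strong invariance principle with error $O(T^{1/p})$.
\item[(iii)] The target satisfies \eqref{PS}.
\end{itemize}
The following are also equivalent.
\begin{itemize}
\item[(i$'$)] Every bounded $f$ satisfies a strong invariance principle with error $O(\log T)$.
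\item[(ii$'$)] For some ball $B$, the function $\one_B(x)$ does so.
\item[(iii$'$)] The target satisfies the Poincar\'e inequality \eqref{PI}.
\end{itemize}
The implications (ii)$\Rightarrow$(iii) and (ii$'$)$\Rightarrow$(iii$'$) hold without Assumption \ref{a:U}.
\end{theorem}

For test functions described by a moment, the weight disappears.

\begin{corollary}\label{cor:Ls}
In the setting of Theorem \ref{thm:main}, let $p\leq s\leq\infty$ and $1/s+1/s'=1$. Every $f\in L^s(\pi)$ satisfies a strong invariance principle with error $o(T^{1/p})$ if and only if
\[
\|g-\pi(g)\|_{L^{qs'}(\pi)}\leq c\,\|\nabla g\|_{L^2(\pi)},\qquad g\in C_c^\infty(\RR^d),
\]
for some $c<\infty$. For $s=p$ this is the Poincar\'e inequality.
\end{corollary}

\begin{proof}
The inequality implies \eqref{PS} for $F=1+|f|$, by H\"older's inequality. Conversely, suppose that \eqref{PS} holds for every $F\geq1$ in $L^s(\pi)$. Then the functions $|g-\pi(g)|^q$ with $\|\nabla g\|_2\leq1$ form a pointwise bounded family of functionals on $L^s(\pi)$. By the uniform boundedness principle they are bounded in $L^{s'}(\pi)$.
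\end{proof}

Thus a sampler matches the rates of independent sampling, under the same polynomial moment conditions, exactly when its target satisfies a Poincar\'e inequality.

For a general process as in Section 3, the role of the gradient is played by
\[
\cE(g)=\frac12\int_0^\infty e^{-t}\,\EE_\mu\big(g(Z_t)-g(Z_0)\big)^2dt=\langle g,g-Gg\rangle_{L^2(\mu)} .
\]

\begin{theorem}\label{thm:suff}
Let $Z$ satisfy Assumption \ref{a:min}.
\begin{itemize}
\item[(a)] Let $F\geq1$ belong to $L^p(\mu)$, and suppose that
\begin{equation}\label{PSE}
\int F|g-\mu(g)|^q\,d\mu\leq c\,\cE(g)^{q/2}\quad\text{for all bounded }g .
\end{equation}
Then every $f$ with $|f|\leq F$ satisfies a strong invariance principle with error $o(T^{1/p})$.
\item[(b)] If $\Var_\mu(g)\leq c\,\cE(g)$ for all bounded $g$, then every bounded $f$ satisfies a strong invariance principle with error $O(\log T)$.
\end{itemize}
\end{theorem}

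\begin{theorem}\label{thm:rev}
Let $Z$ be reversible with Dirichlet form $\cD$, and let Assumption \ref{a:min} hold.
\begin{itemize}
\item[(a)] Let $F\geq1$ belong to $L^p(\mu)$. Every $f$ with $|f|\leq F$ satisfies a strong invariance principle with error $o(T^{1/p})$ if and only if, for some $c<\infty$,
\[
\int F|g-\mu(g)|^q\,d\mu\leq c\,\cD(g)^{q/2}\quad\text{for all $g$ in the domain of }\cD .
\]
\item[(b)] Every bounded $f$ satisfies a strong invariance principle with error $O(\log T)$ if and only if $Z$ has a spectral gap.
\end{itemize}
\end{theorem}

Theorem \ref{thm:suff} also reaches the polynomially ergodic processes of \cite{PB}, including samplers without refreshment. It gives errors below $T^{1/4}$ once the orders of ergodicity and integrability are large enough. We do not claim that the bound on $\beta$ below is sharp.

\begin{corollary}\label{cor:poly}
Suppose that $\|P_t(z,\cdot)-\mu\|_{TV}\leq H(z)t^{-\beta}$ for a finite, $\mu$-integrable function $H$. If $p<s<\infty$ and $\beta>2(p-1)s/(s-p)$, then every $f\in L^s(\mu)$ satisfies a strong invariance principle with error $o(T^{1/p})$.
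\end{corollary}

\begin{remark}
For the sufficiency statements, the initial law only has to ensure that the first link ends at a finite time, with a finite integral of $F$ up to that time. This is true for every initial law that is absolutely continuous with respect to $\mu$. It is true for every initial law if $Z$ is Harris recurrent and $F$ is bounded on compact sets.
\end{remark}

Below, $\lesssim$ denotes inequality up to a constant that may depend on the process, on $F$ and on $p$. We will often use that $|\mu(g)-a|^q\leq\int F|g-a|^qd\mu$ for every constant $a$. It is therefore enough to prove any of our inequalities with some constant in place of the mean of $g$.

\section{Analysis of Piecewise Deterministic Monte Carlo output}

The conditions of Theorem \ref{thm:main} can be checked by calculus.

\begin{corollary}\label{cor:ex}
Let $d\geq1$ and $\gamma>0$ be arbitrary.
\begin{itemize}
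\item[(a)] Let $U=\frac{d+\alpha}{2}\log(1+|x|^2)$ with $\alpha>0$, and let $a\geq0$. For each sampler, all $f$ with $|f|\leq(1+|x|)^a$ satisfy a strong invariance principle with error $o(T^{1/p})$ if and only if
\[
p<\frac{\alpha+2}{a+2}.
\]
\item[(b)] Let $U=(1+|x|^2)^{b/2}$ with $b>0$. For each sampler, every $f$ of polynomial growth in $x$ admits the error $o(T^{1/p})$ for all $p$. All bounded $f$ admit the error $O(\log T)$ if and only if $b\geq1$.
\item[(c)] Let $U$ be convex. For the Bouncy Particle sampler and randomised Hamiltonian Monte Carlo, the error is $o(T^{1/p})$ for every $f\in L^p(\pi)$ and $O(\log T)$ for every bounded $f$.
\end{itemize}
\end{corollary}

\begin{proof}
Log-concave measures satisfy \eqref{PI} \cite{Bobkov}, and \eqref{PI} forces exponential tails. This proves (c) and the last claim of (b).

In (a) and (b), Assumption \ref{a:U}(i) holds, and $x\cdot\nabla U\geq d$ outside a centred ball $B$. Let $g$ be smooth, zero on $B$ and constant near infinity. Integration by parts gives
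\[
\int\frac{g^2}{|x|^2}\,(x\cdot\nabla U-d+2)\,d\pi=2\int\frac{g\,x\cdot\nabla g}{|x|^2}\,d\pi ,
\]
so $\|g/|x|\|_2\leq\|\nabla g\|_2$. A smooth cut-off and the Poincar\'e inequality on $2B$ then give $\int(g-c_g)^2(1+|x|)^{-2}d\pi\lesssim\|\nabla g\|_2^2$ for all $g\in C_c^\infty$, where $c_g$ is the mean of $g$ on $2B$. By H\"older's inequality, \eqref{PS} holds whenever $\int F^p(1+|x|)^{2p-2}d\pi<\infty$. This proves the rest of (b) and the sufficiency in (a).

For the necessity in (a), let $p\geq(\alpha+2)/(a+2)$. Put $a'=\max\{0,(\alpha+2)/p-2\}\leq a$ and $F=(1+|x|)^{a'}$, which lies in $L^p(\pi)$. The function $g=((|x|\vee1)\wedge r)^{(\alpha+2)/2}$ has $\|\nabla g\|_2^2\asymp\log r$ and $\int F|g-1|^qd\pi\gtrsim\log r$ as $r\to\infty$. Since $g=1$ on the unit ball, \eqref{PS}, extended to $g$ by approximation, would give $|\pi(g)-1|\lesssim\|\nabla g\|_2$. It would follow that $\log r\lesssim(\log r)^{q/2}$, which is false.
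\end{proof}

We turn to the estimation of $\Sigma_f$. Split $[0,T]$ into $k_T=\lfloor T/\ell_T\rfloor$ batches of length $\ell_T$. Let $\hat\Sigma_T$ be $\ell_T$ times the sample covariance matrix of the batch averages of $f$. The argument of Damerdji \cite{D} now applies under conditions on the target alone.

\begin{corollary}\label{cor:bm}
In the setting of Theorem \ref{thm:main}, let $T\to\infty$ through the integers with $k_T/\log T\to\infty$. Then $\hat\Sigma_T\to\Sigma_f$ almost surely in each of the following cases:
\begin{itemize}
\item[(a)] $|f|\leq F$, \eqref{PS} holds, and $\ell_T\geq T^{2/p}$;
\item[(b)] $f$ is bounded, \eqref{PI} holds, and $\ell_T/\log^2T\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By polarisation we may take $f$ scalar. The quantity $\hat\Sigma_T^{1/2}$ is a seminorm of the path $S(f)$. Replacing $S(f)$ by $\Sigma_f^{1/2}W$ therefore changes it by at most
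\[
(8/\ell_T)^{1/2}\sup_{t\leq T}|S_t(f)-\Sigma_f^{1/2}W_t|,
\]
which tends to zero. For the Brownian path the estimator has the law of $\Sigma_f\chi^2_{k_T-1}/(k_T-1)$. It converges almost surely, by Chernoff's bound and the Borel--Cantelli lemma.
\end{proof}

\subsection{Discussion}

The threshold in Corollary \ref{cor:ex}(a) depends neither on the dimension nor on $\gamma>0$. It does change at $\gamma=0$. Consider the one-dimensional Zig-Zag process without refreshment. Its excursions from the origin are independent, and they exceed the height $h$ with probability $(1+h^2)^{-(\alpha+1)/2}$. An excursion of large height $h$ contributes about $h^{a+1}$ to the integral of $(1+|x|)^a$. Theorem \ref{thm:BS} below therefore gives the error $o(T^{1/p})$ for all $p<(\alpha+1)/(a+1)$. So refreshment has a real cost for heavy-tailed targets, and it cannot be omitted from the hypotheses of Theorem \ref{thm:main}.

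\section{Application to diffusion processes}

The Langevin diffusion $dX_t=-\nabla U(X_t)\,dt+\sqrt2\,dB_t$ is reversible with respect to $\pi$, with Dirichlet form $\cD(g)=\int|\nabla g|^2d\pi$. Its transition density is locally bounded below, so Assumption \ref{a:min} holds. By Theorem \ref{thm:rev}, conditions \eqref{PS} and \eqref{PI} characterise its rates too, with no curvature bound. Under Assumption \ref{a:U}(i), the diffusion and the three samplers therefore have exactly the same rates for each envelope $F$.

The logarithmic rate also transfers the theorem of Cs\"org\H{o} and R\'ev\'esz \cite{CR} on Brownian increments. For bounded $f$ under \eqref{PI}, it applies to windows $a_T$ as in that theorem with $a_T/\log T\to\infty$. The fluctuation result of \cite{PB} requires windows of polynomial length.

\subsection{Discussion and suggestions for further research}

Our criteria concern all functions below an envelope. A single function may do better through cancellation. We have not tracked the dependence of the constants on $d$ and $m$. We have no converse to Theorem \ref{thm:suff} for general non-reversible processes. In particular, we do not identify the exact condition for multivariate samplers without refreshment.

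\section{Proofs}

\subsection{Lemma \ref{lem:bdd} and Proposition \ref{prop:kmt}}

We use two known results. The first is the case of \cite[Theorem 3]{Z} with bounded summands and blocks of length one.

\begin{theorem}[Zaitsev]\label{thm:Z}
Let $\eta_1,\dots,\eta_n$ be independent centred vectors in $\RR^m$ with $|\eta_k|\leq b$ and $\Cov\eta_k\geq b^{-1}I$. They can be coupled with independent centred Gaussian vectors $\hat\eta_k$, with $\Cov\hat\eta_k=\Cov\eta_k$, so that
\[
\EE\exp\Big(c\max_{j\leq n}\Big|\sum_{k\leq j}(\eta_k-\hat\eta_k)\Big|\Big)\leq(en)^{c'},
\]
where $c,c'>0$ depend only on $m$ and $b$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{BS1} and \cite[Theorem 1]{BS2}}]\label{thm:BS}
Let $\tilde S$ be a continuous $\RR^m$-valued process with $\tilde S_0=0$. Let $0=\rho_0<\rho_1<\cdots$ be random times such that the cycles
\[
\big(\rho_k-\rho_{k-1},\ (\tilde S_{\rho_{k-1}+t}-\tilde S_{\rho_{k-1}})_{0\leq t\leq\rho_k-\rho_{k-1}}\big),\qquad k\geq1,
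\]
are independent and identically distributed. Suppose that $\rho_1$ and $\max_{t\leq\rho_1}|\tilde S_t|$ have finite moments of order $p>2$. Then there are a vector $\varkappa$, a matrix $\Sigma\geq0$ and, on an extension, a standard Brownian motion $W$ such that $|\tilde S_T-\varkappa T-\Sigma^{1/2}W_T|=o(T^{1/p})$ a.s. If both variables have an exponential moment, the error is $O(\log T)$.
\end{theorem}

\subsubsection{Proof of Lemma \ref{lem:bdd}}

\begin{proof}
Let $\nu_0=\mu(\cdot\,|\,C_0)$ and $\varepsilon_0=\varepsilon\mu(C_0)$. Let $k_M(z,\cdot)$ be a jointly measurable density of the $\nu_0$-absolutely continuous part of $\PP_z(Z_{t_0}\in\cdot\,,\int_0^{t_0}F(Z_t)dt\leq M)$. The integral is almost surely finite for $\mu$-almost every $z$. So as $M\to\infty$, the function $k_M$ increases $\nu_0\otimes\nu_0$-almost everywhere to a limit that is at least $\varepsilon_0$.

Choose $M$ such that the set $\{k_M\geq\varepsilon_0/2\}$ has $\nu_0\otimes\nu_0$-measure above $9/10$. Let $C$ consist of those $z\in C_0$ at which both sections of this set have measure at least $2/3$. Markov's inequality gives $\nu_0(C)\geq2/5$. For $z,z'\in C$ we have $\int k_M(z,y)k_M(y,z')\nu_0(dy)\geq\varepsilon_0^2/12$. The claim follows with $t_1=2t_0$ and with $2M$ in place of $M$.
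\end{proof}

\subsubsection{Proof of Proposition \ref{prop:kmt}}

\begin{proof}
\emph{Step 1: the mean and covariance of a link are additive in its end points.} Consider a link through $y_0,\dots,y_4$. Let $\xi_i$ be the integral of $f$ between $y_{i-1}$ and $y_i$, and let $\eta=\xi_1+\dots+\xi_4$. Then $|\eta|\leq4M$. Define
\[
b_1(y)=\EE[\xi_1\,|\,y_0=y],\qquad b_2(y)=\EE[\xi_2\,|\,y_2=y],\qquad \Gamma(y,y')=\Cov(\xi_1+\xi_2\,|\,y_0=y,\,y_2=y'),
\]
and
\[
\Gamma_1(y)=\int\Gamma(y,y')\,\nu(dy'),\qquad\Gamma_2(y)=\int\Gamma(y',y)\,\nu(dy')+\Cov_\nu(b_1+b_2).
\]
Given $y_0,y_2,y_4$, the sums $\xi_1+\xi_2$ and $\xi_3+\xi_4$ are independent. Their means are $b_1(y_0)+b_2(y_2)$ and $b_1(y_2)+b_2(y_4)$. Integrating out $y_2$ gives, with $\bar b=\nu(b_1+b_2)$,
\begin{equation}\label{additive}
\EE[\eta\,|\,y_0,y_4]=b_1(y_0)+b_2(y_4)+\bar b,\qquad \Cov(\eta\,|\,y_0,y_4)=\Gamma_1(y_0)+\Gamma_2(y_4).
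\end{equation}

Let $\bar\Gamma=\iint\Gamma\,d\nu\,d\nu$. Conditioning further on $y_1$ and $y_3$, and keeping only the covariance of $\xi_2+\xi_3$, shows that $\Cov(\eta\,|\,y_0,y_4)\geq\bar\Gamma$.

Next let $\lambda\in\ker\bar\Gamma$. Then $\Gamma(y,y')\lambda=0$ for $\nu\otimes\nu$-almost all $(y,y')$. So if $y_0\sim\nu$, we have
\[
\lambda\cdot(\xi_1+\xi_2)=\lambda\cdot\big(b_1(y_0)+b_2(y_2)\big)\quad\text{a.s.}
\]
Taking expectations given $y_1$ shows that $\lambda\cdot(b_1+b_2)$ is $\nu$-almost everywhere constant. Hence $\Gamma_1\lambda=\Gamma_2\lambda=0$ almost everywhere. Thus, for almost all end points, the centred integral of a link is bounded and lies in the range of $\bar\Gamma$, where its covariance is uniformly non-degenerate.

\emph{Step 2: Gaussian links.} Let $\eta_k$ be the integral of $f$ over link $k$. Condition on all the pieces. Apply Theorem \ref{thm:Z}, in the range of $\bar\Gamma$, to the centred $\eta_k$ in each block $2^{2^j}<k\leq2^{2^{j+1}}$, independently for different blocks. The couplings can be chosen measurably in the pieces, by taking optimal couplings for the cost in Theorem \ref{thm:Z} \cite[Corollary 5.22]{Vot}. By the Borel--Cantelli lemma, the error in block $j$ is $O(2^j)$.

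By \eqref{additive}, on an extension we may write the Gaussian vectors as
\[
\hat\eta_k=\Gamma_1(z_{k-1}^+)^{1/2}N_k+\Gamma_2(z_k^-)^{1/2}N_k' ,
\]
where the $N_k$ and $N'_k$ are independent standard Gaussian vectors, independent of the pieces. Now regroup the terms by piece:
\[
\chi_k=b_1(z_k^+)+b_2(z_k^-)+\bar b+\Gamma_1(z_k^+)^{1/2}N_{k+1}+\Gamma_2(z_k^-)^{1/2}N'_k .
\]
The pairs $(\omega_k,\chi_k)$, $k\geq1$, are independent and identically distributed, and $\chi_k$ has Gaussian tails. Regrouping the first $n$ terms leaves only boundary terms, of order $1+|N_1'|+|N'_{n+1}|$. Therefore
\begin{equation}\label{regroup}
\sum_{k=1}^n(\eta_{k+1}-\chi_k)=O(\log n)\quad\text{a.s.}
\end{equation}

\emph{Step 3: independent cycles.} Let $\rho$ be the time at which the first link ends. Define a process $\tilde S$ whose $k$-th cycle first integrates $f$ along $\omega_k$, and then moves linearly by $\chi_k$ during a time $4t_1$. The cycles are independent and identically distributed, and they end at the same times as the links of $Z_{\rho+\cdot}$. By \eqref{regroup},
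\[
\int_\rho^{\rho+T}f(Z_t)\,dt=\tilde S_T+O(\log T)\quad\text{a.s.}
\]
Since $F\geq1$, the first cycle has length at most $A+4t_1$, and $|\tilde S|\leq A+|\chi_1|$ on it. So Theorem \ref{thm:BS} applies. The shift by $\rho$ is harmless, because $W_T-W_{T-\rho}=O(\log T)$ almost surely. Finally, $T^{-1}\int_0^Tf(Z_t)dt$ converges almost surely to the constant $\varkappa$, so $\varkappa=\mu(f)$ by the ergodic theorem.
\end{proof}

\subsection{Theorem \ref{thm:suff} and Corollary \ref{cor:poly}}

Put $\Lambda(dz,dz')=\mu(dz)R(z,dz')$. By \eqref{R}, both marginals of $\Lambda$ equal $(1-\theta\one_C)\mu$. Hence
\[
\cQ(g):=\langle g,g-Rg\rangle=\frac12\int\big(g(z)-g(z')\big)^2d\Lambda+\theta\int_Cg^2d\mu\ \geq\ \frac12\cE(g)+\theta\int_Cg^2d\mu .
\]
Moreover $\mu(C)|\mu(g)|\leq\int_C|g|d\mu+\int|g-\mu(g)|d\mu$. The hypotheses of (a) and (b) therefore give, respectively,
\begin{equation}\label{anchored}
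\int F|g|^q\,d\mu\lesssim\cQ(g)^{q/2}\qquad\text{and}\qquad\|g\|_2^2\lesssim\cQ(g)
\end{equation}
for bounded $g$. The probability $g=\lim_nR^n1$ of never seeing a link satisfies $Rg=g$. So $\cQ(g)=0$, and $g=0$ almost everywhere. In both cases a link thus occurs almost surely. It remains to verify the moment conditions of Proposition \ref{prop:kmt}.

\subsubsection{Proof of Theorem \ref{thm:suff}}

\begin{proof}
(a) We begin with a truncation that makes all quantities finite. Fix $k<\infty$ and $\delta\in(0,1)$. Kill the process after the first link, and also independently with probability $\delta$ after each step. Let $\bar Z_n$ be the state at the start of step $n$, and let $\cG_n$ be the history up to then, including the killing. If the process is alive at that time, let $\zeta_n$ be the integral of $F\wedge k$ over step $n$. Otherwise put $\zeta_n=0$. Define
\[
A'=\sum_{n\geq0}\zeta_n,\qquad h(z)=\EE_z\zeta_0,\qquad u(z)=\EE_zA',\qquad J=\int h\,u^{p-1}d\mu .
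\]
Then $u$ is bounded and $u=h+(1-\delta)Ru$. By Fatou's lemma it suffices to bound $\EE_\nu(A')^p$ uniformly in $k$ and $\delta$. All constants below are uniform in this sense.

\emph{Step 1: $J\lesssim1$.} For $a,b\geq0$, the weighted inequality of arithmetic and geometric means gives $a^{p-1}b\leq(1-\frac2p)a^p+\frac2p(ab)^{p/2}$. Equivalently,
\[
\Big(1-\frac1p\Big)a^p+\frac1pb^p-a^{p-1}b\geq\frac1p\big(a^{p/2}-b^{p/2}\big)^2 .
\]
Take $a=u(z)$ and $b=u(z')$, and integrate against $\Lambda$, whose marginals agree. With $w=u^{p/2}$ we obtain
\begin{equation}\label{moser}
\frac2p\cQ(w)\leq\langle u-Ru,u^{p-1}\rangle\leq J .
\end{equation}
On the other hand, $u^{p-1}=w^q$ and $\PP(\sigma_0>t)\lesssim e^{-t}$. Using $w(Z_0)^q\leq2w(Z_t)^q+2|w(Z_t)-w(Z_0)|^q$, H\"older's inequality and \eqref{anchored}, we get
\[
J\lesssim\int_0^\infty e^{-t}\,\EE_\mu\big[F(Z_t)w(Z_0)^q\big]dt\lesssim\int Fw^qd\mu+\|F\|_p\,\cE(w)^{q/2}\lesssim\cQ(w)^{q/2}.
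\]
Together with \eqref{moser} this gives $J\lesssim J^{q/2}$. Since $J<\infty$ and $q<2$, the claim follows.

\emph{Step 2: a maximal inequality.} From here on we work under $\PP_\nu$. Let $u_n=\EE[\sum_{i\geq n}\zeta_i\,|\,\cG_n]$. This equals $u(\bar Z_n)$ while the process is alive, and zero afterwards. Put $u^*=\max_nu_n$ and $\zeta^*=\max_n\zeta_n$.

For $t>0$, let $\tau_1$ be the first $n$ with $u_n>t$, and let $\tau_2$ be the first later $n$ with $u_n\leq t/2$. On $\{\tau_1<\infty\}$,
\[
t<u_{\tau_1}=\EE\Big[\sum_{\tau_1\leq n<\tau_2}\zeta_n+u_{\tau_2}\,\Big|\,\cG_{\tau_1}\Big].
\]
By the last bound in \eqref{R},
\[
\frac t2\,\PP(u^*>t)\leq\EE\sum_nh(\bar Z_n)\one_{\{u_n>t/2\}}\lesssim\int_{\{u>t/2\}}h\,d\mu .
\]
Multiplying by $t^{p-2}$ and integrating gives $\EE(u^*)^p\lesssim J\lesssim1$. The same bound in \eqref{R}, with Jensen's inequality, gives
\[
\EE(\zeta^*)^p\leq\EE\sum_n\zeta_n^p\lesssim\EE_\mu\zeta_0^p\leq\mu(F^p)\,\EE\sigma_0^p .
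\]

\emph{Step 3: the moment of a cycle.} We use Garsia's argument \cite{Garsia}. Let $\tau$ be the first $n$ with $\zeta_0+\dots+\zeta_{n-1}>t$. This is a stopping time, and it is finite exactly when $A'>t$. Hence
\[
\EE(A'-t)^+\leq\EE[\zeta_{\tau-1}+u_\tau;\tau<\infty]\leq\EE[\zeta^*+u^*;A'>t].
\]
Multiplying by $p(p-1)t^{p-2}$ and integrating gives $\EE(A')^p\leq p\,\EE[(\zeta^*+u^*)(A')^{p-1}]$. The left side is finite because of the truncation. So $\|A'\|_p\leq p\|\zeta^*+u^*\|_p\lesssim1$, as required.

(b) Take $F$ constant. The kernel $R$ is a contraction of $L^2(\mu)$, and \eqref{anchored} says that $\langle g,Rg\rangle\leq(1-c)\|g\|_2^2$ for some $c\in(0,1)$. Therefore $\|\frac12(I+R)\|^2\leq1-c/2$. Since $R^n1$ decreases in $n$, the binomial formula gives
\[
\langle1,R^n1\rangle\leq\big\langle1,2^{-n}(I+R)^n1\big\rangle\leq(1-c/2)^{n/2}.
\]
As $\nu\leq\mu/\mu(C)$, the number of steps in $\omega_1$ has exponential tails. The durations of the steps are independent with exponential tails, so $A$ has an exponential moment.
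\end{proof}

\subsubsection{Proof of Corollary \ref{cor:poly}}

\begin{proof}
Assumption \ref{a:min} holds because $Z$ is ergodic in total variation. The function $D(t)=\|g(Z_t)-g(Z_0)\|_2$ is subadditive. For $t\in[1,2]$ this gives $D(t)\leq\int_0^1(D(r)+D(t-r))dr\lesssim\cE(g)^{1/2}$. Hence $D(t)\lesssim t\,\cE(g)^{1/2}$ for all $t\geq1$. For $0\leq g\leq1$ and $t\geq1$ it follows that
\[
\Var_\mu(g)=\tfrac12D(t)^2+\Cov_\mu(g(Z_0),g(Z_t))\lesssim t^2\cE(g)+t^{-\beta}.
\]
Now let $g$ be bounded with median zero, let $\lambda>0$, and put $\delta=\mu(g\geq\lambda)$. The function $(g^+/\lambda)\wedge1$ has variance at least $\delta/2$. Applying the display to it, with $t$ a large multiple of $\delta^{-1/\beta}$, gives $\lambda^2\delta^{1+2/\beta}\lesssim\cE(g)$. The same holds for $-g$. Therefore $\|g\|_r\lesssim\cE(g)^{1/2}$ for all $r<2\beta/(\beta+2)$. The condition on $\beta$ says that $r=qs/(s-1)$ is in this range. H\"older's inequality then gives \eqref{PSE} for $F=1+|f|$.
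\end{proof}

\subsection{Necessity and Theorem \ref{thm:rev}}

We treat two settings together. In the first, $X$ is the position of a sampler, $(T_n)$ are its refreshment times, and $\PP_x$ denotes a start at $x$ with a fresh velocity. In the second, $X$ is a reversible process with invariant law $\pi$, and $(T_n)$ is an independent Poisson process of rate $\gamma=1$.

In both settings $Y_n=X_{T_n}$ is a reversible chain, with kernel $K$. Let $\cG_n$ be generated by $T_1,\dots,T_n$ and the path of $X$ up to $T_n$. Given $\cG_n$, the future of $X$ and of the Poisson process has law $\PP_{Y_n}$. Write
\[
\cE_K(g)=\tfrac12\EE_\pi\big(g(Y_1)-g(Y_0)\big)^2=\langle g,g-Kg\rangle .
\]

\begin{proposition}\label{prop:nec}
Let $\pi(B)>0$, and suppose that $K^j(x,\cdot)\geq\varepsilon\pi(\cdot\cap B)$ for $x\in B$.
\begin{itemize}
\item[(a)] Let $F\geq1$ belong to $L^p(\pi)$. If $\one_B$ and $F$ each satisfy a strong invariance principle with error $O(T^{1/p})$, then $\int F|g-\pi(g)|^qd\pi\lesssim\cE_K(g)^{q/2}$ for bounded $g$.
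\item[(b)] If $\one_B$ satisfies one with error $O(\log T)$, then $\Var_\pi(g)\lesssim\cE_K(g)$ for bounded $g$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\psi_T=T^{1/p}$ in case (a) and $\psi_T=\log T$ in case (b). Put $\pi_B=\pi(\cdot\,|\,B)$.

\emph{Step 1: excursions are short.} Let $\delta>0$, and let $W$ be a Brownian motion or a compensated Poisson process. Then $\sup_{s\leq t\leq T}\{|W_t-W_s|-\delta(t-s)\}=O(\log T)$ almost surely. Indeed, the supremum over $s\in[n,n+1]$ and $t\geq s$ has an exponential tail that does not depend on $n$. So a strong invariance principle for $f$ with error $O(\psi_T)$ implies
\begin{equation}\label{incr}
\sup_{s\leq t\leq T}\big\{|S_t(f)-S_s(f)|-\delta(t-s)\big\}=O(\psi_T)\quad\text{a.s.}
\end{equation}
It also implies $S_T(f)/T\to0$. In particular, the time that $X$ spends in $B$ up to $T$ is asymptotic to $\pi(B)T$.

Let $n_1<n_2<\cdots$ be the indices $n\geq1$ with $Y_n\in B$. The counting process of the times $T_{n_k}$ has compensator $\gamma\int_0^t\one_B(X_s)ds$. So the amounts of time spent in $B$ between successive $T_{n_k}$ are independent exponential variables of rate $\gamma$. It follows that all $n_k$ are finite, that $T_{n_k}=O(k)$, and that the $k$-th amount is $O(\log k)$. Now apply \eqref{incr} with $f=\one_B$ and $\delta=\pi(B)/2$. This gives
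\[
T_{n_{k+1}}-T_{n_k}=O(\psi_k)\quad\text{a.s.}
\]
In case (a), let $A_k$ be the integral of $F$ over $[T_{n_k},T_{n_{k+1}}]$. Then \eqref{incr} with $f=F$ gives $A_k=O(\psi_k)$. In case (b), let $A_k=n_{k+1}-n_k$. Then the bound for the Poisson process gives $A_k=O(\psi_k)$.

\emph{Step 2: moments of an excursion.} Let $A_0$ be the same functional of the interval $[0,T_{n_1}]$, under $\PP_{\pi_B}$. Fix $c>0$. Let $H_k$ be the event that $Y_{n_k+j}\in B$ and that the excursion starting at that index has functional above $c\psi_k$. Then $H_k\in\cG_{n_{k+j+1}}$, and
\[
\PP(H_k\,|\,\cG_{n_k})\geq\varepsilon\pi(B)\,\PP_{\pi_B}(A_0>c\psi_k).
\]
Suppose that $\sum_k\PP_{\pi_B}(A_0>c\psi_k)=\infty$ for every $c$. The terms decrease, so the sum also diverges along the multiples of $j+1$. By L\'evy's conditional Borel--Cantelli lemma, $H_k$ then occurs infinitely often, for every integer $c$. This contradicts Step 1. Hence $\EE_{\pi_B}A_0^p<\infty$ in case (a), and $n_1$ has an exponential moment under $\PP_{\pi_B}$ in case (b).

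\emph{Step 3: functions that vanish on $B$.} Let $\tau=\inf\{n\geq0:Y_n\in B\}$, which is $\PP_\pi$-almost surely finite. Reversing the first $n$ steps of the chain and summing over $n$ gives Kac's formula
\begin{equation}\label{kac}
\int_{B^c}\phi\,d\pi=\pi(B)\,\EE_{\pi_B}\sum_{1\leq n<n_1}\phi(Y_n),\qquad\phi\geq0 .
\end{equation}
Let $g$ be bounded and zero on $B$. Let $u$ be zero on $B$, and positive and finite almost everywhere on $B^c$. For $x,y\notin B$ we have $2g(x)g(y)\leq g(x)^2u(y)/u(x)+g(y)^2u(x)/u(y)$. By reversibility this yields the Hardy inequality
\begin{equation}\label{hardy}
\cE_K(g)\geq\int_{B^c}g^2\,\frac{u-Ku}{u}\,d\pi .
\end{equation}

In case (b), take $u(x)=\one_{B^c}(x)\EE_xe^{a\tau}$. For small $a>0$ this is integrable, by \eqref{kac} and Step 2. On $B^c$ we have $Ku\leq e^{-a}u$, so \eqref{hardy} gives $\|g\|_2^2\lesssim\cE_K(g)$.

In case (a), let $\zeta_n=\int_{T_n}^{T_{n+1}}F(X_t)dt$, and take
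\[
u(x)=\EE_x\sum_{n<\tau}\zeta_n,\qquad h(x)=\EE_x\zeta_0=\gamma^{-1}KF(x)\geq\gamma^{-1}.
\]
Then $u=h+Ku$ on $B^c$. On $\{1\leq n<n_1\}$ we have $u(Y_n)\leq M_n:=\EE[A_0\,|\,\cG_n]$. By \eqref{kac} and the inequalities of H\"older and Doob,
\[
\int hu^{p-1}d\pi=\pi(B)\,\EE_{\pi_B}\sum_{1\leq n<n_1}\zeta_nu(Y_n)^{p-1}\leq\EE_{\pi_B}\big[A_0\sup_nM_n^{p-1}\big]\lesssim\EE_{\pi_B}A_0^p<\infty .
\]
In particular $u$ is finite almost everywhere. H\"older's inequality and \eqref{hardy} now give
\[
\int h|g|^qd\pi\leq\Big(\int_{B^c}\frac{g^2h}{u}\,d\pi\Big)^{q/2}\Big(\int hu^{p-1}d\pi\Big)^{1/p}\lesssim\cE_K(g)^{q/2}.
\]
To replace $h$ by $F$, compare $g(Y_1)$ with $g(Y_0)$:
\[
\int F|g|^qd\pi=\EE_\pi\big[F(Y_1)|g(Y_1)|^q\big]\leq2\gamma\int h|g|^qd\pi+2\|F\|_p\big(2\cE_K(g)\big)^{q/2}\lesssim\cE_K(g)^{q/2}.
\]

\emph{Step 4: general functions.} Let $g$ be bounded. Write $g-\pi_B(g)=g_1+g_2$, where $g_1=(g-\pi_B(g))\one_B$. The minorisation gives
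\[
\|g_1\|_2^2\lesssim\EE_\pi\big(g(Y_j)-g(Y_0)\big)^2\leq2j^2\cE_K(g).
\]
Hence $\cE_K(g_2)\leq2\cE_K(g)+4\|g_1\|_2^2\lesssim\cE_K(g)$, and Step 3 applies to $g_2$. In case (a) we also use $\int F|g_1|^qd\pi\leq\|F\|_p\|g_1\|_2^q$. Both claims follow.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rev}}

\begin{proof}
Let $-\cL$ be the generator of $Z$, so that $G=(1+\cL)^{-1}$. For bounded $g$, put $u=Gg$. Then
\[
g=u+\cL u,\qquad\cE(g)=\cD(u)+\|\cL u\|_2^2 .
\]
Apply the inequality for $\cD$ to $u$, and H\"older's inequality to $\cL u$. This gives the hypothesis of Theorem \ref{thm:suff} and proves sufficiency, in both (a) and (b).

For necessity we use Proposition \ref{prop:nec} with $K=G$ and $j=1$. We have $G\geq e^{-t_0}P_{t_0}G$. By Assumption \ref{a:min} and reversibility, $G(z,dy)\geq\varepsilon e^{-t_0}G\one_{C_0}(y)\,\mu(dy)$ for $z\in C_0$. So we may take $B=C_0\cap\{G\one_{C_0}\geq\delta\}$. This set has positive measure for small $\delta$, because $\langle\one_{C_0},G\one_{C_0}\rangle>0$. Finally, $\cE_K=\cE\leq\cD$ by the spectral theorem. The inequalities extend from bounded functions to the domain of $\cD$ by truncation.
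\end{proof}

\subsection{Lemma \ref{lem:basic} and Theorem \ref{thm:main}}

\subsubsection{Proof of Lemma \ref{lem:basic}}

\begin{proof}
Consider the dynamics without refreshment on $[0,t]$, started from $\mu$. Its law is unchanged if time is reversed and the velocity is negated. This is the skew-reversibility of \cite{AL}, and we recall the argument. For Hamiltonian dynamics it follows from Liouville's theorem and the conservation of energy.

For the other two samplers, fix the times and types of the events. The map from the initial to the final state then preserves $dx\otimes\upsilon$. The weight of a path is $e^{-U(x_0)}\exp(-\int_0^t\lambda(x_s,v_s)ds)$ times the product of the rates at the events, where $\lambda$ is the total event rate. An event changes the sign of $v_i\partial_iU$, respectively $v\cdot\nabla U$. So the reversed path has the same rates at the events. The remaining factor is also the same, since $\lambda(x,v)-\lambda(x,-v)=v\cdot\nabla U(x)$.

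It follows that $\mu$ is invariant, with or without refreshment. It also follows that $(X_0,X_{T_1})$ is exchangeable, so $K$ is reversible.

Next we show that for every ball $B$ there are $j\geq1$, an interval $I$ and $\varepsilon>0$ such that
\begin{equation}\label{joint}
\PP_x(Y_j\in dy,\ T_j\in dt)\geq\varepsilon\,dy\,dt\quad\text{on }B\times I,\qquad x\in B .
\end{equation}
We only use paths of bounded speed in a bounded set. Along these, the probability of having no flips or bounces is bounded below.
\begin{itemize}
\item For the Bouncy Particle sampler, take $j=1$ and $I=[1,2]$. Then $Y_1=x+T_1v$ with $v$ Gaussian.
\item For Hamiltonian dynamics, take $j=1$ and write the velocity as $w/t$. As $t\to0$, the map $w\mapsto X_t$ converges to $w\mapsto x+w$ in $C^1$ on bounded sets, uniformly in $x\in B$. So we may take $I=[t,2t]$ for a small $t$.
\item For the Zig-Zag sampler, take $j=2d$ and the successive velocities $w_1,-w_1,\dots,w_d,-w_d$, where $(w_i)$ is a basis in $\{-1,1\}^d$. The linear map from the $2d$ durations to $(Y_j-x,T_j)$ is onto. Take $I=[t,t+1]$ for a large $t$. Then each point of $(B-x)\times I$ is the image of a vector of durations that are all at least one, and \eqref{joint} follows.
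\end{itemize}
This gives the minorisation of $K^j$.

For the minorisation of $P_{t_0}$, apply \eqref{joint} to a larger concentric ball $B'$. Choose $\delta$ small and $t_0$ with $[t_0-2\delta,t_0]\subset I$. Start from $z\in C$. Require a first refreshment before time $\delta$, then $j$ further refreshments ending in $[t_0-\delta,t_0]$, and no events after that. At the last refreshment, the state has a density that is bounded below on $B'\times\{|v|\leq2\sqrt d\}$. The deterministic flow preserves volume, and over any time up to $\delta$ it maps this set onto a set containing $C$.
\end{proof}

\subsubsection{Comparison with the Langevin diffusion}

Let $\cL=-\Delta+\nabla U\cdot\nabla$ on $L^2(\pi)$. This operator is essentially self-adjoint on $C_c^\infty(\RR^d)$ \cite[Theorem 3.1]{Wielens}. Its form domain $H^1(\pi)$ is the closure of $C_c^\infty(\RR^d)$ in the norm $\|g\|_2+\|\nabla g\|_2$. By Fatou's lemma, \eqref{PS} and \eqref{PI} extend to $H^1(\pi)$. Let $\Pi$ denote integration over the velocity.

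\begin{lemma}\label{lem:decomp}
Under Assumption \ref{a:U}, every $g\in L^2(\mu)$ can be written as $g(x,v)=u(x)+w(x,v)$, with $u\in H^1(\pi)$ and $\|\nabla u\|_2+\|w\|_2\lesssim\cE(g)^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the velocity.} The dynamics without refreshment define a strongly continuous contraction semigroup on $L^2(\mu)$, with generator $L_0$. The generator of $Z$ is the bounded perturbation $L=L_0+\gamma(\Pi-I)$. With $g'=Gg=(1-L)^{-1}g$,
\[
\cE(g)=\|g-g'\|_2^2+\langle g',-Lg'\rangle\geq\|g-g'\|_2^2+\gamma\|g'-\Pi g'\|_2^2 .
\]
Hence
\begin{equation}\label{vel}
\|g-\Pi g\|_2\lesssim\cE(g)^{1/2}.
\end{equation}

\emph{Step 2: a test function.} Let $u\in C_c^\infty(\RR^d)$ and $\phi=v\cdot\nabla u$. By Dynkin's formula, $\phi$ is in the domain of $L_0$, and $L_0\phi=v^{\top}\nabla^2u\,v-\Xi$. For the three samplers, in the order of Section 2, $\Xi$ equals
\[
2\sum_i\one_{\{v_i\partial_iU>0\}}\partial_iU\,\partial_iu,\qquad2\big((v\cdot n)^+\big)^2\,\nabla U\cdot\nabla u,\qquad\nabla U\cdot\nabla u .
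\]
In each case $\Pi\Xi=\nabla U\cdot\nabla u$, so $\Pi L\phi=-\cL u$. We claim that
\begin{equation}\label{reg}
\|\phi\|_2+\|L\phi\|_2\lesssim\|\nabla u\|_2+\|\cL u\|_2 .
\end{equation}
We use Bochner's identity
\[
\|\cL u\|_2^2=\|\nabla^2u\|_2^2+\int\nabla u^\top\nabla^2U\,\nabla u\,d\pi .
\]
Under Assumption \ref{a:U}(ii), it bounds $\|\nabla^2u\|_2$ by the right side of \eqref{reg}. Since $\nabla U\cdot\nabla u=\Delta u+\cL u$, the claim follows in this case.

Under Assumption \ref{a:U}(i), we also use the identity
\[
\int|\nabla U|^2\varphi^2d\pi=\int\big(\varphi^2\Delta U+2\varphi\nabla U\cdot\nabla\varphi\big)d\pi,\qquad\varphi\in C_c^\infty(\RR^d).
\]
It gives $\||\nabla U|\varphi\|_2\lesssim\|\varphi\|_2+\|\nabla\varphi\|_2$. Taking $\varphi=\partial_iu$, we get $\||\nabla U||\nabla u|\|_2\lesssim\|\nabla u\|_2+\|\nabla^2u\|_2$. Bochner's identity then yields
\[
\|\nabla^2u\|_2^2\lesssim\|\cL u\|_2^2+\|\nabla u\|_2\big(\|\nabla u\|_2+\|\nabla^2u\|_2\big).
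\]
So both $\|\nabla^2u\|_2$ and $\||\nabla U||\nabla u|\|_2$ are bounded by the right side of \eqref{reg}. This proves the claim.

\emph{Step 3: the position.} Put $\phi'=\phi-L\phi$, so that $G\phi'=\phi$. If $\sigma$ is an independent standard exponential time, then
\[
-\langle g,L\phi\rangle=\langle g,\phi'-G\phi'\rangle=\EE_\mu\big[\big(g(Z_\sigma)-g(Z_0)\big)\phi'(Z_\sigma)\big].
\]
The right side is at most $(2\cE(g))^{1/2}\|\phi'\|_2$ in absolute value. Together with \eqref{vel} and \eqref{reg}, this gives
\[
|\langle\Pi g,\cL u\rangle|=|\langle\Pi g,L\phi\rangle|\lesssim\cE(g)^{1/2}\big(\|\nabla u\|_2+\|\cL u\|_2\big).
\]
By essential self-adjointness, the bound on $|\langle\Pi g,\cL u\rangle|$ extends to all $u$ in the domain of $\cL$. Choose $u=(1+\cL)^{-1}\Pi g$. The left side is then $\|\nabla u\|_2^2+\|\cL u\|_2^2$, so $\|\nabla u\|_2+\|\cL u\|_2\lesssim\cE(g)^{1/2}$. The lemma holds with $w=\cL u+(g-\Pi g)$.
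\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (i$'$)$\Rightarrow$(ii$'$) are immediate.

Assume (ii) or (ii$'$). By Lemma \ref{lem:basic}, Proposition \ref{prop:nec} applies to the ball $B$. For $g\in C_c^\infty(\RR^d)$, the stationary dynamics without refreshment satisfy
\[
\EE\big(g(X_t)-g(X_0)\big)^2\leq t\int_0^t\EE\big(V_s\cdot\nabla g(X_s)\big)^2ds=t^2\|\nabla g\|_2^2 .
\]
Since $\EE T_1^2=2/\gamma^2$, we get $\cE_K(g)\leq\gamma^{-2}\|\nabla g\|_2^2$. This gives (iii) or (iii$'$), respectively, without using Assumption \ref{a:U}.

Assume (iii). For bounded $g$, write $g=u+w$ as in Lemma \ref{lem:decomp}. By \eqref{PS} and H\"older's inequality,
\[
\int F|g-\pi(u)|^qd\mu\lesssim\|\nabla u\|_2^q+\|F\|_p\|w\|_2^q\lesssim\cE(g)^{q/2}.
\]
So \eqref{PSE} holds. Assumption \ref{a:min} holds by Lemma \ref{lem:basic}, and Theorem \ref{thm:suff}(a) gives (i). In the same way, (iii$'$) gives $\Var_\mu(g)\lesssim\cE(g)$, and Theorem \ref{thm:suff}(b) gives (i$'$).
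\end{proof}

\end{document}
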